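\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newcommand{\ka}{K\"ahler}
\newcommand{\ddc}{dd^c}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\cl}{\mathfrak a}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\ord}{\operatorname{ord}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Conical K\"ahler-Ricci flow from a positive current]{Maximal time existence of the conical K\"ahler-Ricci flow from an arbitrary positive current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the conical \ka-Ricci flow along a simple normal crossing divisor, starting from an arbitrary closed positive $(1,1)$-current on a compact \ka\ manifold. We determine the exact existence time, the exact set on which the solution is a conic metric, and its Lelong numbers along all divisors over the manifold. In particular, the flow of a conic metric continues past the nef threshold, up to the pseudoeffective threshold. If the twisted canonical bundle is big, the rescaled flow converges on the ample locus to a conical \ka-Einstein metric, with no nefness assumption.
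\end{abstract}

\maketitle

\section{introduction}

The existence time of the \ka-Ricci flow is decided by cohomology. By the theorem of Tian-Zhang \cite{TZ}, which builds on Tsuji \cite{Ts}, the flow stays smooth exactly as long as its class is \ka. Song-Tian \cite{ST} extended this to singular projective varieties, and used the minimal model program to continue the flow through its singular times.

The same question arises for metrics with cone singularities. Let $(M,\omega_0)$ be a connected compact \ka\ manifold of dimension $n$. Let $D=\sum(1-\beta_i)D_i$, with $0<\beta_i<1$, be a divisor with simple normal crossing support, possibly zero. We write $\ddc=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\Ric(\omega)=-\ddc\log\omega^n$. A closed positive current is a \emph{conic metric} on an open set if, on this set, it has locally bounded potentials, is a \ka\ metric outside $D$, and is locally equivalent along $D$ to
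$$\omega_\beta=\ddc\Big(\sum_{i\le p}|z_i|^{2\beta_i}+\sum_{i>p}|z_i|^2\Big),\qquad \operatorname{Supp}D=\{z_1\cdots z_p=0\}.$$
The unnormalized conical \ka-Ricci flow is
\begin{equation}\label{eq:flow}
\partial_t\omega=-\Ric(\omega)+[D],\qquad \omega(0)=\omega^*,
\end{equation}
and its class at time $t$ is $\cl_t=\{\omega^*\}+t\,c_1(K_M+D)$. It was studied by Chen-Wang \cite{CW}, Liu-Zhang \cite{LZ1} and Guo-Song \cite{GS}, among others. Shen \cite{S1,S2} proved the conical Tian-Zhang theorem: if $\omega^*$ is a standard conic metric, then \eqref{eq:flow} has a unique conic solution, $C^{2,\alpha}$ along $D$, up to the time $T_0=\sup\{t:\cl_t\text{ is \ka}\}$.

Later work has weakened the assumption on $\omega^*$. Liu-Zhang \cite{LZ2} allow weak initial data on Fano manifolds, and Chau-Ge-Li-Shen \cite{CGLS} treat currents with zero Lelong numbers on log canonical varieties. For $D=0$, Guedj-Zeriahi \cite{GZ} and Di Nezza-Lu \cite{DL} start from a current in a \ka\ class whose Arnold multiplicity is less than $T_0$. They obtain a maximal flow on $(0,T_0)$ which is smooth outside some analytic set. Di Nezza-Guedj-Lu \cite{DGL1,DGL2} described its singularities in several cases, and asked whether local Arnold multiplicities always decay at unit speed. Qin \cite{Q} showed that they do not, and computed them for short times for a class of divisorial initial data. In big classes which are not nef, T\^o \cite{To} and Dang \cite{Da} constructed weak flows. Smoothness for the elliptic equation in such classes was recently proved by Guyett-Mc~Gowan \cite{GM}.

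In this paper $\omega^*$ is any closed positive $(1,1)$-current, in any class, and we follow the flow for as long as it exists. Choose a smooth volume form $\Omega$, defining sections $S_i$ of $D_i$, and Hermitian metrics with curvature $R_i$ such that $\|S_i\|\le1$. Put
$$\mu=\frac{\Omega}{\prod\|S_i\|^{2(1-\beta_i)}},\qquad \chi=-\Ric(\Omega)+\sum(1-\beta_i)R_i .$$
Write $\omega^*=\theta+\ddc\f_0$ with $\theta$ smooth and $\f_0\le-1$, and let $\theta_t=\theta+t\chi$. For $\omega(t)=\theta_t+\ddc\f_t$, the flow becomes
\begin{equation}\label{eq:ma}
\dot\f=\log\frac{(\theta_t+\ddc\f)^n}{\mu}.
\end{equation}

\begin{definition}
A \emph{solution} on $[0,T)$ is a family of $\theta_t$-psh functions $\f_t$, continuous in $L^1$ and starting at $\f_0$, with the following property. For each compact interval $I\subset(0,T)$ there is a proper analytic set $Z\supset\operatorname{Supp}D$ such that, on $(M\setminus Z)\times I$, the function $\f$ is smooth, $\theta_t+\ddc\f>0$, and \eqref{eq:ma} holds. \emph{Subsolutions} are defined in the same way, with $\le$ in \eqref{eq:ma} and with any initial time and initial value.
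\end{definition}

Let $E$ be a prime divisor on a smooth modification $\pi:Y\to M$. We denote by $\nu_E(R)$ the generic Lelong number of $\pi^*R$ along $E$, and use the same notation for potentials, with $\nu_{\{z_1=0\}}(\log|z_1|^2)=1$. Let $A(E)=1+\ord_E(K_Y-\pi^*(K_M+D))>0$ be the log discrepancy. Consider the following condition on a closed positive current $R$:
\begin{equation}\label{eq:val}
\nu_E(R)\ge\nu_E(\omega^*)-sA(E)\quad\text{for all }E.
\end{equation}
Let $\mathcal C_t$ be the set of closed positive currents in $\cl_t$ which satisfy \eqref{eq:val} with $s=t$. Define
$$T^*=\sup\{t>0:\ \mathcal C_t\text{ contains a \ka\ current}\},\qquad \sup\emptyset=0 .$$
Finally, let $U_t$ be the set of $x\in M$ for which some \ka\ current in $\cl_t$ has zero Lelong number at $x$ and satisfies \eqref{eq:val} with some $s<t$.

\begin{theorem}\label{thm1}
Let $\omega^*$ be a closed positive $(1,1)$-current on $M$.
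\begin{enumerate}
\item[(a)] A solution on $[0,T)$ exists if and only if $T\le T^*$. If $T^*>0$, there is a maximal solution $\f$ on $[0,T^*)$, that is, every solution $\f'$ satisfies $\f'\le\f$. If moreover $\f\le\f'+O(1)$ locally uniformly in $t>0$, then $\f'=\f$.
\item[(b)] For $0<t<T^*$, the set $U_t$ is nonempty and Zariski open, and the maximal solution $\omega(t)$ is a conic metric on $U_t$. On the open set $\mathcal U=\{(x,t):x\in U_t\}$, the flow is smooth outside $D$ and $C^{2,\alpha}$ along $D$.
\item[(c)] No solution is a conic metric at time $t$ near a point outside $U_t$.
\item[(d)] For $0<t<T^*$ we have $\omega(t)\in\mathcal C_t$, and $\nu_E(\omega(t))=\min_{R\in\mathcal C_t}\nu_E(R)$ for all $E$.
\end{enumerate}
\end{theorem}

The meaning of $C^{2,\alpha}$ is recalled in Section \ref{sec:holder}. One has $T^*>0$ whenever $\omega^*$ has positive non-pluripolar mass, by (F3) below, while $T^*=0$ for a point mass on $\mathbb P^1$ with $D=0$. For many initial data the answer can be read from a single model. Here $N(\cdot)$ is the negative part in the divisorial Zariski decomposition, and $\Amp(\cdot)$ is the ample locus \cite{Bo}.

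\begin{theorem}\label{thm2}
Let $\pi:Y\to M$ be a modification with $Y$ \ka, and let $\sum E_j$ be a simple normal crossing divisor containing the exceptional set and $\pi^{-1}(D)$. Suppose that $\pi^*\omega^*-\sum a_j[E_j]$ is positive with zero Lelong numbers, and put $N_t=\sum\max(a_j-tA(E_j),0)E_j$. Then
$$T^*=\sup\{t>0:\ \pi^*\cl_t-N_t\text{ is big}\},$$
and the divisorial part of $\pi^*\omega(t)$ is $N_t+N(\pi^*\cl_t-N_t)$. If $\omega^*$ has zero Lelong numbers, then $T^*=\sup\{t>0:\cl_t\text{ is big}\}$ and $U_t=\Amp(\cl_t)$.
\end{theorem}

For a standard conic initial metric, $\omega(t)$ is therefore Shen's solution when $t<T_0$, and it remains a conic metric on $\Amp(\cl_t)$ until $\cl_t$ leaves the big cone. We can also remove the nefness assumption from \cite[Theorem 1.3]{S1}.

\begin{theorem}\label{thm3}
If $K_M+D$ is big, then $T^*=\infty$ for every $\omega^*$. As $t\to\infty$, $\omega(t)/t$ converges as currents, and locally smoothly on $\Amp(K_M+D)\setminus D$, to a current $\omega_\infty$ independent of $\omega^*$. On $\Amp(K_M+D)$ it is a conic metric with $\Ric(\omega_\infty)=-\omega_\infty+[D]$.
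\end{theorem}

When $\cl_t$ is not nef, there are no \ka\ forms with which to approximate the flow. In Section 2 we replace $\log\det$ by a concave operator which tolerates negative eigenvalues and for which the Aubin-Yau computation remains valid. The resulting flows are smooth on all of $M$, and they solve a Monge-Amp\`ere equation on larger and larger subsets of $\mathcal U$. This method differs from that of \cite{GM}, and it does not use the minimal model program, now available for \ka\ manifolds in the big case \cite{HX}. In Section 3 we prove the optimality statements. Part (c) requires an extension of the gluing method of Collins-Tosatti \cite{CT1} to currents with non-analytic singularities. Section 4 proves Theorem \ref{thm3}.

\section{maximal time existence}

\subsection{barriers}

We use the following known results.

\smallskip
(F1) \cite{De1} If $u$ is quasi-psh and $m\ge1$, there is a quasi-psh function $u_{[m]}\ge u$ which is smooth outside its poles and is locally $\frac1m\log\sum|g_j|^2+O(1)$, where the $g_j$ generate the multiplier ideal of $mu$. If $\theta+\ddc u$ is a \ka\ current, so is $\theta+\ddc u_{[m]}$ for large $m$. By Skoda's theorem, $u_{[m]}$ is smooth near every point where $u$ has zero Lelong number.

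(F2) \cite{Y,Ko} If $g>0$ is smooth and has $\omega_0^n$-average $1$, then $(\omega_0+\ddc v)^n=g\,\omega_0^n$ has a smooth $\omega_0$-psh solution with $-C\le v\le0$. The constant depends only on $\omega_0$, $p>1$ and $\|g\|_{L^p}$.

(F3) On a compact \ka\ manifold of dimension $k$, let $u\le w+O(1)$ be $\theta$-psh, with non-pluripolar masses $\mathfrak m_u>0$ and $\mathfrak m_w$. Then $\mathfrak m_u\le\mathfrak m_w$ \cite{WN}. If $b>1$ and $b^k(\mathfrak m_w-\mathfrak m_u)<\mathfrak m_w$, there is a $\theta$-psh function $q$ with $q+(b-1)w\le bu$ \cite[Lemma 4.3]{DDL}. There is also $v\le u$ such that $\theta+\ddc v$ is a \ka\ current \cite[Proposition 3.6]{DX}.

\smallskip
The next lemma is a form of the valuative criterion for integrability \cite{BFJ,BBJ}.

\begin{lemma}\label{lem:val}
Let $u,\psi$ be quasi-psh. If $\int e^{(\psi-u)/s}\mu<\infty$, then $\nu_E(\psi)\ge\nu_E(u)-sA(E)$ for all $E$. Conversely, these inequalities imply $\int e^{(\psi-u)/s'}\mu<\infty$ for all $s'>s$.
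\end{lemma}

\begin{proof}
Near a very general point of $E=\{z_1=0\}$, the density of $\mu$ is comparable to $|z_1|^{2A(E)-2}$. There $u\le\nu_E(u)\log|z_1|^2+C$, and $\psi=\nu_E(\psi)\log|z_1|^2+\psi'$ with $\psi'$ of zero Lelong number. By Skoda's theorem and H\"older's inequality, $|z_1|^{2q}$ is integrable for every $q>A(E)-1+(\nu_E(\psi)-\nu_E(u))/s$. This gives the first claim.

The density of $\mu$ on $M$ lies in some $L^r$ with $r>1$. Hence
\begin{equation}\label{eq:dem}
\int e^{m(u_{[m]}-u)/C}\mu<\infty,\qquad C=r/(r-1).
\end{equation}
For the converse, pass to a log resolution of $D$ and of the poles of $u_{[m]}$, with divisors $E_j=\{z_j=0\}$. Since $\nu_{E_j}(u_{[m]})\le\nu_{E_j}(u)$, we have $\psi-u_{[m]}\le-s\sum A(E_j)\log|z_j|^2+C'$. So $e^{(\psi-u_{[m]})/s''}\in L^1(\mu)$ for $s''>s$. Combine this with \eqref{eq:dem} by H\"older's inequality, taking $m$ large.
\end{proof}

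We call $\psi$ \emph{admissible} at time $t$ if $\theta_t+\ddc\psi$ is a \ka\ current satisfying \eqref{eq:val} with some $s<t$. A \emph{barrier} is an admissible function which has analytic singularities and is smooth outside its poles. Both conditions are open in $t$, so $\mathcal U$ is open.

\begin{lemma}\label{lem:bar}
Every admissible function $\psi$ lies below a barrier which is smooth near each point where $\psi$ has zero Lelong number. For $0<t<T^*$, the set $M\setminus U_t$ is the pole set of a barrier.
\end{lemma}

\begin{proof}
By (F1), \eqref{eq:dem} and Lemma \ref{lem:val}, the function $\psi_{[m]}$ is such a barrier for large $m$. Now let $t<t'$ and let $R\in\mathcal C_{t'}$ be a \ka\ current. Then $R'=(1-t/t')\omega^*+(t/t')R$ is a \ka\ current in $\mathcal C_t$, and $(1-\eta)R'+\eta(\omega^*+t\chi)$ has an admissible potential for small $\eta>0$. Thus barriers exist, and $M\setminus U_t$ is the intersection of their pole sets. Finitely many suffice by the Noetherian property. Apply the first assertion to their maximum.
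\end{proof}

\subsection{the approximating flow and its $C^0$-estimate}

Let $\e=1/k$ with $k$ a large integer, and put $\mu_\e=\Omega/\prod(\|S_i\|^2+\e^2)^{1-\beta_i}\le\mu$. We use the smoothed cone metrics of \cite{CGP} and \cite[Sections 3 and 4]{GP}, which were first applied to the flow in \cite{LZ1}. These are \ka\ forms $\hat\omega_\e=\omega_0+\ddc\gamma_\e\ge\omega_0/2$ which converge, smoothly outside $D$, to a conic metric $\hat\omega=\omega_0+\ddc\gamma$. Write $\mu_\e=e^{F_\e}\hat\omega_\e^n$. There are smooth functions $\Psi_\e$ and a constant $C$ independent of $\e$ such that $|\gamma_\e|+|F_\e|+|\Psi_\e|\le C$ and
\begin{equation}\label{eq:gp}
\Xi:=C\hat\omega_\e+\ddc\Psi_\e\ge0,\qquad \ddc F_\e\ge-\Xi,\qquad R_{i\bar ik\bar k}(\hat\omega_\e)\ge-\Xi_{i\bar i}
\end{equation}
in every unitary frame. Enlarging $C$, we may assume that $\chi\le\Xi$.

Fix $T<T^*$. Choose smooth functions $\f_{0,\e}\le0$ decreasing to $\f_0$, with a uniform lower bound on $\ddc\f_{0,\e}$ \cite{De1,BK}. Fix $K\ge2$ such that $\theta_t$ and $\theta+\ddc\f_{0,\e}$ are at least $(2-K)\hat\omega_\e$ for all $\e$ and all $t\le T$.

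Let $\tau:\mathbb R\to[\e/2,\infty)$ be smooth and nondecreasing, with $\tau(\lambda)\ge\lambda$ and with equality for $\lambda\ge\e$. Define $f=f_\e$ on $(-K,\infty)$ by
$$f(1)=0,\qquad f'(\lambda)=\frac{1+K/\tau(\lambda)}{\lambda+K}.$$
Then $f$ is increasing and concave, and $f(\lambda)\to-\infty$ as $\lambda\to-K$. Moreover
\begin{equation}\label{eq:f}
\begin{gathered}
f=\log\ \text{on }[\e,\infty),\qquad f\ge\log\ \text{on }(0,\infty),\qquad \lambda f'(\lambda)\le1,\\
(\lambda+K)f'(\lambda)\ \text{is nonincreasing and at least }1 .
\end{gathered}
\end{equation}
Let $\lambda_1\ge\dots\ge\lambda_n>-K$ be the eigenvalues of $\Theta=\theta_t+\ddc\f_\e$ with respect to $\hat\omega_\e$. Our approximating flow is
\begin{equation}\label{eq:app}
\dot\f_\e=\sum_if(\lambda_i)-F_\e,\qquad \f_\e(\cdot,0)=\f_{0,\e}.
\end{equation}
It is parabolic, so it has a smooth solution for a short time. Wherever $\Theta>0$ we have
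\begin{equation}\label{eq:super}
e^{\dot\f_\e}\mu_\e\ge\Theta^n,\quad\text{with equality if }\lambda_n\ge\e.
\end{equation}
In a unitary frame diagonalizing $\Theta$, put $f_i=f'(\lambda_i)$ and $L[\sigma]=\sum f_i\sigma_{i\bar i}$. The linearized operator is $Lv=L[\ddc v]$, and $(\partial_t-L)\dot\f_\e=L[\chi]$.

The following lemma adapts estimates of \cite{TZ,GZ,DL}. The use of an auxiliary Monge-Amp\`ere equation in (iii) follows the idea of \cite{GPT}.

\begin{lemma}\label{lem:c0}
The following hold as long as $\f_\e$ exists in $[0,T]$, with constants independent of $\e$.
\begin{enumerate}
\item[(i)] If $v\ge\f_{0,\e}$ is smooth, then $\f_\e\le v+C_vt$.
\item[(ii)] $t\dot\f_\e\le\f_\e-\f_0+nt$.
\item[(iii)] Let $0<s<t_1<t_2\le T$. Let $\psi$ have analytic singularities and be smooth outside its poles. Suppose that $\theta_t+\ddc\psi\ge c\,\omega_0$ for $t\in[t_1,t_2]$ and that $\int e^{(\psi-\f_0)/s}\mu\le C_0$. Then $\f_\e\ge\psi-C$ on $[t_1,t_2]$, where $C$ depends on $\psi$ and $\f_0$ only through $c$ and $C_0$.
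\end{enumerate}
\end{lemma}

\begin{proof}
(i) At a spatial maximum of $\f_\e-v$ we have $\Theta\le C\hat\omega_\e$, hence $\dot\f_\e\le C_v$.

(ii) Let $Q=t\dot\f_\e-\f_\e-nt$. By \eqref{eq:f},
$$(\partial_t-L)Q=\sum f_i\lambda_i-n-L[\theta]\le-L[\theta].$$
Suppose that the upper semicontinuous function $Q+\f_0-\eta t$, with $\eta>0$, has its maximum at a positive time. There $\partial_tQ\ge\eta$. Also $-Q$ plus a constant touches the $\theta$-psh function $\f_0$ from above, so $\ddc Q\le\theta$. This contradicts the last inequality. At $t=0$ we have $Q+\f_0\le0$. Let $\eta\to0$.

(iii) Fix $t\in[t_1,t_2]$. Let $\kappa:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $N>0$, the function
$$g=2c^{-n}\kappa(\f_\e-\psi+N)\,e^{\dot\f_\e}\mu_\e/\omega_0^n$$
is smooth, because it vanishes near the poles of $\psi$. By (ii),
$$g\le2c^{-n}e^{n-N/t}e^{(\psi-\f_0)/t}\mu/\omega_0^n .$$
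Since $t_1>s$ and $\mu$ has $L^r$ density, H\"older's inequality gives $\|g\|_{L^p}\le Ce^{-N/t_2}$ for a fixed $p>1$. Fix $N$ so that $g$ has average at most $1/2$. By (F2) we can solve $(\omega_0+\ddc v)^n=(g+b)\omega_0^n$ with a constant $b\in[1/2,1]$ and $-C\le v\le0$.

At a minimum point of $\f_\e-\psi-cv$ we have $\Theta\ge c(\omega_0+\ddc v)>0$. By \eqref{eq:super}, $e^{\dot\f_\e}\mu_\e\ge c^ng\,\omega_0^n$ at this point, which means $\kappa(\f_\e-\psi+N)\le1/2$. So the minimum is at least $-N-1$.
\end{proof}

\subsection{$C^2$-estimate}

Let $W=\sum(\lambda_i+K)$.

\begin{lemma}\label{lem:c2}
Let $\psi$ be smooth outside an analytic set and tend to $-\infty$ along it. Suppose that on $[t_1,t_2]$
$$\f_\e\ge\psi-C_0,\qquad \theta_t+\ddc\psi\ge(a+b)\hat\omega_\e,\qquad a>-K,\quad b>0 .$$
Then on this interval
$$(t-t_1)\log W\le C(\f_\e-\psi)+C,\qquad (t-t_1)\dot\f_\e\ge-C(\f_\e-\psi)-C .$$
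The constant depends on $\e$ only through a lower bound for $f_\e(a)$.
\end{lemma}

\begin{proof}
The form $X=\Theta+K\hat\omega_\e$ is \ka, with eigenvalues $x_i=\lambda_i+K$. Below, derivatives, traces and curvature are those of $\hat\omega_\e$. Put $c_{ij}=(f_i-f_j)/(x_j-x_i)\ge0$, interpreted as $-f''(\lambda_i)$ if $x_i=x_j$. Applying the Laplacian to \eqref{eq:app} and commuting derivatives gives
$$(\partial_t-L)W=\tr\chi-\Delta F_\e-\sum_{i,j,k}c_{ij}|X_{i\bar jk}|^2-\sum_{k<i}(f_i-f_k)(x_k-x_i)R_{i\bar ik\bar k}.$$
For $k<i$ we have $0\le(f_i-f_k)(x_k-x_i)\le f_ix_k$. By \eqref{eq:gp}, the last term is thus at most $WL[\Xi]$. Since $f_i\ge1/x_i\ge1/W$, the first two terms contribute at most $2\tr\Xi\le2WL[\Xi]$.

The monotonicity in \eqref{eq:f} gives
$$c_{ij}x_j-f_i=\frac{f_ix_i-f_jx_j}{x_j-x_i}\ge0 .$$
Using $X_{j\bar ji}=X_{i\bar jj}$ and the Cauchy-Schwarz inequality, we get
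$$\sum_if_i|W_i|^2\le W\sum_{i,j}\frac{f_i}{x_j}|X_{i\bar jj}|^2\le W\sum_{i,j,k}c_{ij}|X_{i\bar jk}|^2 .$$
Therefore $(\partial_t-L)\log W\le3L[\Xi]$, that is,
\begin{equation}\label{eq:ay}
(\partial_t-L)(\log W+3\Psi_\e)\le C\sum f_i .
\end{equation}
Next,
$$(\partial_t-L)(\f_\e-\psi)\ge\sum_i\big[f(\lambda_i)+(a-\lambda_i)f_i\big]+b\sum f_i-F_\e .$$
By concavity each bracket is at least $f(a)$. If $\lambda_1\ge1$, the first bracket is also at least $\log\lambda_1-1-K$. Hence
\begin{equation}\label{eq:key}
(\partial_t-L)(\f_\e-\psi)\ge\log^+W+b\sum f_i-C .
\end{equation}

Let $H=(t-t_1)(\log W+3\Psi_\e)-B(\f_\e-\psi)$. For large $B$, \eqref{eq:ay} and \eqref{eq:key} give $(\partial_t-L)H\le C-\log^+W$. The maximum of $H$ is attained outside the poles of $\psi$, and there either $t=t_1$ or $W\le C$. So $H\le C$, which is the first estimate.

Concavity also gives $f(\lambda)\ge(\lambda-1)f'(\lambda)$, hence $\dot\f_\e\ge-(K+1)\sum f_i-C$. For $H'=(t-t_1)\dot\f_\e+B(\f_\e-\psi)$ with $B$ large, \eqref{eq:key} then yields $(\partial_t-L)H'\ge\sum f_i-C$. At a minimum of $H'$ with $t>t_1$ we obtain $\sum f_i\le C$, and so $\dot\f_\e\ge-C$. Thus $H'\ge-C$.
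\end{proof}

\subsection{convergence and uniqueness}\label{sec:conv}

First fix $\e$. The minimum principle bounds $\f_\e$ from below, so Lemma \ref{lem:c2} applies with $\psi=0$, $a=1-K$ and $b=1$. It keeps the $\lambda_i$ in a compact subset of $(-K,\infty)$. Equation \eqref{eq:app} is then uniformly parabolic and concave in $\ddc\f_\e$. The complex parabolic Evans-Krylov estimate \cite{Chu} and the Schauder estimates bound all derivatives. Hence $\f_\e$ exists on $[0,T]$.

Now let $(x,t)\in\mathcal U$ with $t<T$, and let $\psi$ be a barrier at time $t$ which is smooth near $x$. By Lemma \ref{lem:val}, Lemma \ref{lem:c0}(iii) applies on an interval around $t$. Apply Lemma \ref{lem:c2} to $\psi+c\gamma_\e$ with $a=b=c/2$. Near $(x,t)$ we obtain $\lambda_1\le C$ and $\dot\f_\e\ge-C$, and hence $f_\e(\lambda_n)\ge-C'$, uniformly for small $\e$. As soon as $\e<e^{-C'}$, this forces $\lambda_n\ge e^{-C'}$. So near $(x,t)$,
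\begin{equation}\label{eq:quasi}
C^{-1}\hat\omega_\e\le\Theta\le C\hat\omega_\e,\qquad \dot\f_\e=\log(\Theta^n/\mu_\e).
\end{equation}
The interior estimates just quoted give uniform bounds on all derivatives outside $D$. A subsequence therefore converges locally smoothly on $\mathcal U\setminus D$ to a function $\f$ satisfying \eqref{eq:ma}. Each $\f_t$ is bounded above, so it extends to a $\theta_t$-psh function on $M$. By \eqref{eq:quasi}, $\omega(t)$ is a conic metric on $U_t$. For every barrier $\psi$ at time $t$,
\begin{equation}\label{eq:lower}
\f\ge\psi-C\quad\text{on a time interval around }t .
\end{equation}
This gives $L^1$-continuity for $t>0$ by dominated convergence. By Lemma \ref{lem:c0}(ii),
\begin{equation}\label{eq:mono}
\frac{\f_t-\f_0}{t}-n\log t\quad\text{is nonincreasing in }t .
\end{equation}
Together with Lemma \ref{lem:c0}(i), this gives, for $s<t$ and every $\e$,
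$$\Big(1-\frac st\Big)\f_0+\frac st\f_t+ns\log\frac st\le\f_s\le\f_{0,\e}+C_\e s .$$
So $\f_s\to\f_0$ in $L^1$. A compact time interval is covered by finitely many barriers, and thus $\f$ is a solution on $[0,T)$.

\begin{lemma}\label{lem:comp}
Let $w$ be a subsolution on $[s,t_1]$ and let $O\subset M$ be open. Let $\phi$ be smooth on $\overline O\times[s,t_1]$. Suppose that $\phi=\f_\e$, or that $\phi$ solves \eqref{eq:ma} and $\overline O$ misses $D$. If $w\le\phi$ at time $s$ and on $\partial O$, then $w\le\phi$ on $O\times[s,t_1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:f} and $\mu_\e\le\mu$, the function $w$ is a subsolution of the equation solved by $\phi$. Let $s'>s$, and let $w$ be smooth outside $Z$ on $[s',t_1]$. Choose an $\omega_0$-psh function $\ell\le0$ with logarithmic poles along $Z$, smooth elsewhere.

At an interior maximum of $w+\eta\ell-\phi-B\eta t$ we have $\ddc w\le\ddc\phi+\eta\omega_0$. Hence $\dot w\le\dot\phi+C\eta$, where $C$ depends only on $\phi$. This is impossible if $B>C$. Letting $\eta\to0$ gives $w-\phi\le\max\{0,\sup_{\overline O}(w_{s'}-\phi_{s'})\}$. Now let $s'\to s$ and use Hartogs' lemma.
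\end{proof}

Every solution $\f'$ thus satisfies $\f'\le\f_\e$, and hence $\f'\le\f$. In particular $\f$ does not depend on $T$ or on any other choice, and it is a maximal solution on $[0,T^*)$.

We now prove the uniqueness statement, which extends \cite[Theorem B$'$]{DL}. Suppose that $\f\le\f'+O(1)$ locally uniformly in $t>0$. We claim that a subsolution $w$ on $[s,t_1]$, with $s>0$ and $w_s\le\f'_s$, stays below $\f'$.

Lemma \ref{lem:comp} gives $w\le\f\le\f'+C$. After subdividing the interval, \eqref{eq:lower} provides one barrier $\psi\le\f'$ on all of it. Let $\ell\le0$ have logarithmic poles along an analytic set $Z\supset\operatorname{Supp}D$ outside which $\f'$ is smooth. For small $c>0$, put $\tilde\psi=\psi+c(\gamma-\sup\gamma+\ell)$. Then $\theta_t+\ddc\tilde\psi\ge c\hat\omega$. By concavity of $\log\det$,
$$w^\eta=(1-\eta)w+\eta\tilde\psi-C\eta(t-s)$$
is a subsolution, with $C$ independent of $\eta$. It lies below $\f'$ at time $s$, and also near $Z$. Lemma \ref{lem:comp} gives $w^\eta\le\f'$, and the claim follows as $\eta\to0$.

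Fix $t_1$ and $0<\eta<1$. Apply the claim to the subsolution
$$(1-\eta)\f'_s+\eta\f'_{s+(t-s)/\eta}+n(t-s)\log\eta ,$$
evaluate at $t=s+\eta(t_1-s)$, and let $s\to0$. This gives
$$\f'_{\eta t_1}\ge(1-\eta)\f_0+\eta\f'_{t_1}+n\eta t_1\log\eta .$$
We may therefore apply the claim again, with $s=\eta t_1$, to the subsolution
$$(1-\eta)\f_{(t-s)/(1-\eta)}+\eta\f'_{t_1}+n(t-s)\log(1-\eta)+ns\log\eta .$$
Letting $\eta\to0$ gives $\f\le\f'$.

\subsection{$C^{2,\alpha}$-estimate along the divisor}\label{sec:holder}

In a chart as in the introduction, put $\beta_i=1$ for $i>p$, and let $\xi_i=|z_i|^{1-\beta_i}\partial/\partial z_i$. We say that the flow is $C^{2,\alpha}$ along $D$ if the functions $\omega(\xi_i,\bar\xi_j)$, and hence $\dot\f$, are locally H\"older continuous for the parabolic distance of $\omega_\beta$. The next proposition completes the proof of Theorem \ref{thm1}(b). Estimates of this kind appear in \cite{CW,S2}. We give a local proof by compactness.

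\begin{proposition}
A smooth \ka-Ricci flow outside $D$ with $\Lambda^{-1}\omega_\beta\le\omega\le\Lambda\omega_\beta$ is $C^{2,\alpha}$ along $D$, for some $\alpha=\alpha(n,\beta,\Lambda)>0$.
\end{proposition}

\begin{proof}
Let $Q_r=(\{|z_i|^{\beta_i}<r\text{ for all }i\}\setminus D)\times(-r^2,0]$. For a \ka\ metric $P$ which is parallel for the flat metric $\omega_\beta$, put
$$\sigma_P=\tr_P\omega+\tr_\omega P-2n,\qquad \mathcal E(r)=\inf_P\sup_{Q_r}\sigma_P .$$
Only metrics $P$ uniformly equivalent to $\omega_\beta$ matter, and for these $\sigma_P$ is comparable to $|\omega-P|^2$. Since $P$ is flat, the Aubin-Yau and Schwarz lemma computations give
$$(\partial_t-\Delta_\omega)\sigma_P\le-c|\nabla\omega|^2,$$
where $\nabla$ is the connection of $\omega_\beta$.

We first prove the following statement.

$(*)$ \emph{For $\eta>0$ there is a compact set $\mathcal K\subset Q_1$ such that, if $(\partial_t-\Delta_\omega)h\le0$ and $h\le1$ on $Q_1$, and $h\le0$ on $\mathcal K$, then $h\le\eta$ on $Q_{1/4}$.}

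Take a cutoff $0\le\zeta_0\le1$, smooth in the variables $|z_i|^{2\beta_i}$ and $t$, which is $0$ on $Q_{1/4}$ and $1$ near the parabolic boundary of $Q_{1/2}$. Then $|(\partial_t-\Delta_\omega)\zeta_0|\le C$. Let
$$\zeta=N\kappa\sum_{i\le p}\log(1+|z_i|^{2\beta_i}/\kappa).$$
For $N$ large, $\Delta_\omega\zeta>C$ wherever $|z_i|^{2\beta_i}\le\kappa$ for some $i\le p$. For $\kappa$ small, $0\le\zeta\le\eta$. Let $\mathcal K$ be the part of $\overline{Q}_{1/2}$ where $|z_i|^{2\beta_i}\ge\kappa$ for all $i\le p$. For $\delta>0$, the maximum of $h-\zeta_0+\zeta+\delta\sum_{i\le p}\log|z_i|$ on $\overline Q_{1/2}$ is attained on $\mathcal K$ or on the parabolic boundary. So it is at most $\eta$, and $(*)$ follows as $\delta\to0$.

Next we claim that $\mathcal E(\tau)\le(1-\tau)\mathcal E(1)$ for some $\tau=\tau(n,\beta,\Lambda)\in(0,1)$. Otherwise there are flows $\omega_k$ with $\mathcal E_k(1/k)>(1-1/k)\mathcal E_k(1)$. Let $P_k$ realize $\mathcal E_k(1)$. All derivatives of $\omega_k$ are locally bounded on $Q_1$ \cite{SW}. In flat coordinates, the bounded tensors $\Gamma_k=(\omega_k-P_k)/\sqrt{\mathcal E_k(1)}$ then solve linear parabolic systems with locally bounded smooth coefficients. Along a subsequence, $\omega_k\to\omega$, $\Gamma_k\to\Gamma$ and $\sigma_{P_k}/\mathcal E_k(1)\to h\le1$ locally smoothly, with $(\partial_t-\Delta_\omega)h\le-c|\nabla\Gamma|^2$.

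If $h<1$ on some $Q_r$, a rescaled form of $(*)$ gives $\mathcal E_k(r/4)\le(1-\tau')\mathcal E_k(1)$ for a fixed $\tau'>0$ and all large $k$. This is a contradiction. Otherwise $h\equiv1$ by the strong maximum principle. Then $\Gamma$ is parallel, and its equation shows that it is independent of $t$. For $P_k'=P_k+\sqrt{\mathcal E_k(1)}\,\Gamma$, the functions $\sigma_{P_k'}/\mathcal E_k(1)$ are bounded and tend to $0$ locally uniformly. Now $(*)$ gives $\mathcal E_k(1/4)\le\mathcal E_k(1)/2$, again a contradiction. The claim follows.

Fix $x\notin D$ and put $d_i=|x_i|^{\beta_i}$ for $i\le p$. Unless $r$ is comparable to some $d_i$, the cylinder of radius $r$ about $(x,t)$ is comparable to a model cylinder $Q_r$. In this model, a branch of $z_i^{\beta_i}$ serves as a smooth coordinate whenever $d_i\gg r$. We iterate the claim, losing a bounded factor at the at most $p$ exceptional scales. This yields parallel metrics $P_r$ with $|\omega-P_r|\le Cr^\alpha$ on the cylinder of radius $r$.

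The functions $P_r(\xi_i,\bar\xi_j)$ are constant if $i=j$ or if $i,j>p$. In the remaining case, let $d$ be the least of the numbers $d_i,d_j$ which are defined. The holonomy around the divisor is nontrivial, so $P_r(\xi_i,\bar\xi_j)=0$ for $r\ge Cd$. For smaller $r$ this function is therefore $O(d^\alpha)$, and it is a constant times a unimodular function with gradient $O(1/d)$. In every case, the oscillation of $\omega(\xi_i,\bar\xi_j)$ on the cylinder is $O(r^\alpha)$.
\end{proof}

\section{singularities of the solution}

\subsection{Lelong numbers and the existence time}

Let $\f'$ be any solution on $[0,T)$, and let $0<s<t<T$. Outside an analytic set, Jensen's inequality gives
$$e^{(\f'_t-\f'_s)/(t-s)}\mu\le\frac1{t-s}\int_s^t\omega'(\tau)^n\,d\tau .$$
The non-pluripolar masses of $\omega'(\tau)$ are bounded for $\tau\le t$. Letting $s\to0$, Fatou's lemma gives
\begin{equation}\label{eq:jensen}
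\int_Me^{(\f'_t-\f_0)/t}\mu<\infty .
\end{equation}
So $\omega'(t)\in\mathcal C_t$ by Lemma \ref{lem:val}. This current has positive mass. By (F3) there is a more singular \ka\ current in $\cl_t$, and it also lies in $\mathcal C_t$. Hence $T\le T^*$, which completes the proof of Theorem \ref{thm1}(a).

For part (d), let $\theta_t+\ddc v\in\mathcal C_t$ and let $\psi$ be a barrier. Then $(1-\eta)v+\eta\psi$ is admissible for $0<\eta<1$. By Lemma \ref{lem:bar} and \eqref{eq:lower}, it lies below $\f_t+C_\eta$. Letting $\eta\to0$ gives $\nu_E(\f_t)\le\nu_E(v)$.

\begin{proof}[Proof of Theorem \ref{thm2}]
A current with zero Lelong numbers has $\nu_E=0$ for all $E$, by Skoda's theorem and Lemma \ref{lem:val}. So $\nu_E(\omega^*)=\sum a_j\ord_EE_j$. Since $\sum E_j$ has simple normal crossings, $A(E)\ge\sum A(E_j)\ord_EE_j$. It follows that a positive current $R\in\cl_t$ lies in $\mathcal C_t$ if and only if $\pi^*R\ge[N_t]$.

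Thus $R\mapsto\pi^*R-[N_t]$ identifies $\mathcal C_t$ with the set of positive currents in $\pi^*\cl_t-N_t$. If $R$ is a \ka\ current, its image dominates a multiple of $\pi^*\omega_0$, so this class is big. Conversely, a \ka\ current in this class comes from a \ka\ current $R$. In a big class, the least Lelong numbers along prime divisors are the coefficients of the negative part \cite{Bo}. Now apply Theorem \ref{thm1}(d). If $\omega^*$ has zero Lelong numbers, condition \eqref{eq:val} is empty, and $U_t=\Amp(\cl_t)$ by Lemma \ref{lem:bar}.
\end{proof}

\subsection{removing a component of the pole set}

In this subsection $(Y,\omega)$ is a compact \ka\ manifold and $\theta$ is a smooth closed real $(1,1)$-form. For a quasi-psh function $u$ and $0<r\le r_0<1$, put $u_r(z)=\sup_{B(z,r)}u$. Terms $O(1)$ are bounded independently of $z$ and $r$. We fix a finite cover by coordinate balls $B_j$ and recall three standard tools \cite{Ki,De2,BK}.

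\smallskip
\emph{Convexity.} The supremum of a psh function on a Euclidean ball of radius $r$ is convex and nondecreasing in $\log r$. So $u_r(z)$ is convex in $\log r$ up to $O(1)$. It changes by $O(1)$ if $r$ is multiplied by a bounded factor or if $z$ is moved by $O(r)$.

\emph{Patching.} Let functions $G_j$ on $B_j$ satisfy $\theta+\ddc G_j\ge\delta\omega$, and $G_j\le G_k+\lambda$ on overlaps. Choose cutoffs $\zeta_j$ equal to $-2$ near $\partial B_j$ and to $0$ on smaller balls which still cover $Y$. Then $G=\max_j(G_j+\lambda\zeta_j)$ satisfies $\theta+\ddc G\ge(\delta-C\lambda)\omega$, where $C$ depends only on the cover. The same holds over any open subset of $Y$.

\emph{Attenuation.} If $u$ is $\theta$-psh and $c>0$, there is a $(\theta+A_0c\,\omega)$-psh function $u^c\le0$ with
\begin{equation}\label{eq:att}
u^c=\inf_{0<r\le r_0}(u_r-c\log r)+O(1),
\end{equation}
where $A_0$ is independent of $u$ and $c$. To see this, write $\theta=\ddc h_j$ on $B_j$. By Kiselman's minimum principle,
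$$\inf_{0<r\le r_1}\Big(\sup_{|y-z|\le r}(u+h_j)(y)-c\log r\Big)-h_j(z)$$
is $\theta$-psh. On overlaps these functions differ by at most $C(c+r_1)$, so we can patch them with $r_1\le c$.

\smallskip
We need two properties of $u^c$. The first follows from convexity. If $r'/r$ is large enough and
\begin{equation}\label{eq:slope}
u_{r'}(z)-u_r(z)\le\tfrac c2\log(r'/r)+O(1),
\end{equation}
then the infimum in \eqref{eq:att} at $z$ may be taken over radii at least $r$.

The second is that
\begin{equation}\label{eq:attval}
\nu_E(u^c)\ge\nu_E(u)-cA_Y(E),
\end{equation}
where $A_Y$ is the log discrepancy over $Y$ with no boundary. Indeed, let $E=\{z_1=0\}$ near a general point of a model $\varpi:Y'\to Y$, and put $a=A_Y(E)$. Then $\|d\varpi^{-1}\|\le C|z_1|^{1-a}$. By lifting rays, we see that the image of the ball of radius $|z_1|/2$ about $z$ contains the ball of radius $r=|z_1|^a/C'$ about $\varpi(z)$. Hence $u_r(\varpi(z))\le\nu_E(u)\log|z_1|^2+O(1)$, and \eqref{eq:attval} follows from \eqref{eq:att}.

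\begin{proposition}\label{prop:glue}
Let $V\subsetneq Y$ be a connected compact complex submanifold, and let $Z'$ be an analytic set not containing $V$. Let $u\le0$ be $\theta$-psh. Suppose that $u|_V\not\equiv-\infty$, and that $u|_V$ has positive non-pluripolar mass if $\dim V>0$. Let $\rho,\phi\le0$ be quasi-psh, with
$$\theta+\ddc\rho\ge\omega,\qquad \rho\ge\nu\log\dist(\cdot,V\cup Z')-C$$
for some $\nu>0$. Fix $B\ge2A_0$. Then for all small $c>0$ there is $\psi$ such that $\theta+\ddc\psi$ is a \ka\ current,
$$\psi\le(1-Bc)u^c+Bc\max(\rho,\phi)+O(1),$$
and $\psi$ is finite at almost every point of $V$ near which $\phi$ is bounded.
\end{proposition}

\begin{proof}
The function $\psi_{\rm out}=(1-Bc)u^c+Bc\rho$ is the potential of a \ka\ current. As in \cite{CT1}, we glue it to an extension of a \ka\ current on $V$. The new difficulty is that $u$ may have small poles arbitrarily close to $V$, and we use (F3) to handle them. Put
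$$b=1+96(B\nu+1),\qquad \kappa=(b-1)c/24=4(B\nu+1)c .$$
Let $\ell\le0$ be quasi-psh with $\ell|_V\not\equiv-\infty$ and $\ell\le\log\dist(\cdot,Z')+O(1)$. If $Z'$ is empty, take $\ell=0$.

\smallskip
\emph{Step 1: a \ka\ current on $V$.} Let $k=\dim V>0$. By (F3) there is $v_0\le u|_V$ with $\theta+\ddc v_0\ge4\delta\omega$ on $V$, for some $\delta>0$. Let $\mathfrak m(c)$ be the mass of $\theta+A_0c\,\omega+\ddc u^c$ on $V$. By monotonicity of masses, $\mathfrak m(c)$ decreases to a positive limit $\mathfrak m$ as $c\downarrow0$. Fix $c_0\le\min(1,\delta/A_0)$ with $(2b)^k(\mathfrak m(c_0)-\mathfrak m)<\mathfrak m$.

For $c<c_0$, put $w=u^{c_0}$ and $u'=u^{c/8}$. Subtracting constants, we assume that $u'\le w$ and $v_0\le w$. By (F3) there is a $(\theta+A_0c_0\omega)$-psh function $q$ on $V$ with $q+(2b-1)w\le2bu'$. Let
$$v=\tfrac12q+\tfrac12v_0+\eta(u'+\ell).$$
If $\eta>0$ is small, independently of $c$, then on $V$
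\begin{equation}\label{eq:v}
\theta+\ddc v\ge\delta\omega,\qquad v\le u'+(b-1)(u'-w)+\eta u'+\eta\ell .
\end{equation}
If $V$ is a point, \eqref{eq:v} holds for a sufficiently negative constant $v$, with $\delta=\eta=c_0=1$.

From now on $c$ is small compared with $c_0,\delta,\eta$. Terms $O(1)$ may depend on $c$.

\smallskip
\emph{Step 2: estimates near $V$.} For $z\notin V$ near $V$, put
$$d=\dist(z,V),\qquad L=|\log d|,\qquad g(z)=\sup_{V\cap B(z,2d)}v,\qquad \bar u(z)=u_{\sqrt d}(z).$$
We claim that if $d$ is small enough and $g-\bar u\ge-2\kappa L$ at $z$, then at $z$
\begin{equation}\label{eq:claim}
\begin{gathered}
g\ge-3\kappa(1+1/\eta)L,\qquad \dist(z,Z')\ge d,\\
u^c\ge g-O(1),\qquad u^c\ge\bar u-\tfrac c8L-O(1).
\end{gathered}
\end{equation}
Choose $y\in V\cap B(z,2d)$ with $v(y)\ge g(z)-1$. By \eqref{eq:att},
\begin{equation}\label{eq:y}
u'(y)\le u_d(z)+\tfrac c8L+O(1)\le\bar u(z)+\tfrac c8L+O(1).
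\end{equation}
Hence $v(y)\ge u'(y)-3\kappa L$. The last three terms in \eqref{eq:v} are nonpositive, so each of them is at least $-3\kappa L$ at $y$:
\begin{equation}\label{eq:three}
w(y)-u'(y)\le\tfrac c8L,\qquad u'(y)\ge-3\kappa L/\eta,\qquad \ell(y)\ge-3\kappa L/\eta .
\end{equation}
This gives the first inequality in \eqref{eq:claim}. It also gives the second, since $\dist(z,Z')<d$ would imply $\ell(y)\le-L+O(1)$.

By \eqref{eq:y} and \eqref{eq:three}, $\bar u(z)\ge-c_0L/4$. So \eqref{eq:slope} holds at $y$ with the constant $c_0$ and the radii $\sqrt d<r_0$. Therefore $w(y)\ge\bar u(z)-O(1)$, and \eqref{eq:three} yields
$$u'(y)\ge\bar u(z)-\tfrac c8L-O(1).$$
With \eqref{eq:y}, this shows that $\bar u(z)-u_d(z)\le\frac c4L+O(1)$. This is \eqref{eq:slope} at $z$ with the constant $c$ and the radii $d<\sqrt d$. Consequently
$$u^c(z)\ge\inf_{r\ge d}\big(u_r(y)-\tfrac c8\log r\big)-O(1)\ge u'(y)-O(1).$$
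Since $u'(y)\ge v(y)\ge g(z)-1$, the claim follows.

\smallskip
\emph{Step 3: extension and gluing.} Take charts $(z',z'')$ in which $V=\{z''=0\}$, and write $\theta-\delta\omega=\ddc h_j$ in the $j$-th chart. The functions
$$G_j(z)=\sup_{|y'-z'|\le|z''|}(v+h_j)(y',0)-h_j(z)$$
satisfy $\theta+\ddc G_j\ge\delta\omega$ and $G_j=g+O(1)$. The ball used in one chart is contained in a fixed dilate of the ball used in another. By convexity, this dilation increases the supremum by at most $C(|g|+O(1))/L$, with $C$ independent of $c$.

By \eqref{eq:claim}, the $G_j$ therefore differ by at most $C'\kappa(1+1/\eta)$ wherever $g-\bar u\ge-2\kappa L$ and $d$ is small. For small $c$, patching gives a function $G=g+O(1)$ such that, in the interior of this region, $\psi_{\rm in}=G+Bc\phi$ satisfies $\theta+\ddc\psi_{\rm in}\ge\delta\omega/2$.

Let $N=\{0<d<d_0,\ g-\bar u>-\kappa L\}$ with $d_0$ small. The functions $g$, $\bar u$ and $L$ oscillate by $O(1)$ on each ball $B(z,d/2)$. So every point of $\overline N\setminus V$ has a neighborhood on which $g-\bar u\ge-2\kappa L$. On this neighborhood, \eqref{eq:claim} gives
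$$\psi_{\rm out}\ge u^c-B\nu cL-O(1).$$
If the point lies on $\partial N$, we may also assume that one of the following holds on the whole neighborhood.
\begin{itemize}
\item $g-\bar u\le-\kappa L/2$. Then $g\le u^c-(\frac\kappa2-\frac c8)L+O(1)$, and $\frac\kappa2-\frac c8\ge B\nu c$.
\item $d\ge d_0/2$. Then $L$ is bounded, and $g\le u^c+O(1)$.
\end{itemize}
In both cases $\psi_{\rm in}-C_1\le\psi_{\rm out}$ on the neighborhood, with $C_1$ independent of the point.

Define $\psi=\max(\psi_{\rm out},\psi_{\rm in}-C_1)$ on $N$, and $\psi=\psi_{\rm out}$ on the rest of $Y\setminus V$. Then $\theta+\ddc\psi\ge c'\omega$ on $Y\setminus V$ for some $c'>0$. Since $\psi$ is bounded above, it extends across $V$ with the same inequality. The stated upper bound holds because $g\le u^c+O(1)$ on $N$.

Finally, let $y\in V$ be a point where $v$ is finite and near which $\phi$ is bounded. If $z\to y$ along a normal geodesic, then $g(z)\ge v(y)$ and $\bar u(z)\le0$. So eventually $z\in N$ and $\psi(z)\ge-C$. Hence $\psi(y)>-\infty$.
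\end{proof}

\subsection{the regular set}

We prove Theorem \ref{thm1}(c). Suppose that a solution $\omega'(t)$ is a conic metric near a point $x$ of $Z=M\setminus U_t$. Put $u=\f'_t-\sup\f'_t$, so that $u$ is bounded near $x$. By \eqref{eq:jensen}, $e^{-\f_0/t}\mu$ is integrable near $x$.

The openness theorem \cite{Be,GZh} says that if $\Phi$ is psh and $e^{-\Phi}$ is integrable near $x$, then so is $e^{-p\Phi}$ for some $p>1$. Hence $e^{-\f_0/s}\mu$ is integrable near $x$ for some $s<t$. Let
$$\Phi=\f_0/s+\sum(1-\beta_i)\log\|S_i\|^2,\qquad \phi=s\,\Phi_{[1]}-C\le0 .$$
Then $\phi$ is smooth near $x$, and $e^{(\phi-\f_0)/s}\in L^1(\mu)$. Let $\psi_0\le0$ be a barrier with pole set $Z$. By Lemma \ref{lem:val}, after increasing $s<t$, both $\nu_E(\phi)$ and $\nu_E(\psi_0)$ are at least $\nu_E(\f_0)-sA(E)$ for all $E$.

Let $V_0$ be an irreducible component of $Z$ through $x$. Take an embedded resolution $\pi:Y\to M$ of $V_0$ by blow-ups over its singular set, and let $V$ be the strict transform. Add to $\pi^*\psi_0$ a suitable nonpositive function with small logarithmic poles along the exceptional divisor. This gives $\rho$ such that $\pi^*\theta_t+\ddc\rho$ dominates a \ka\ form $\omega$ on $Y$. Write $\pi^{-1}(Z)=V\cup Z'$ with $V\not\subset Z'$. The \L ojasiewicz inequality gives the lower bound on $\rho$ required in Proposition \ref{prop:glue}.

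Near $x$, the current $\omega'(t)$ has bounded potentials and dominates a \ka\ form. So $\pi^*u|_V$ is not identically $-\infty$, and it has positive mass if $\dim V>0$. Proposition \ref{prop:glue} now gives a function $\psi$ which descends to the potential of a \ka\ current in $\cl_t$. It is finite at some point $y\in V_0$ over which $\pi$ is an isomorphism.

Let $\beta$ be the least of the $\beta_i$, or $1$ if $D=0$. Then $A_Y(E)\le A_M(E)\le A(E)/\beta$. Using \eqref{eq:attval} and $\omega'(t)\in\mathcal C_t$, we get
$$\nu_E(\psi)\ge\nu_E(\f_0)-\Big(t+\frac c\beta-Bc(t-s)\Big)A(E).$$
Choose $B>1/(\beta(t-s))$. Then $\psi$ is admissible, so $y\in U_t$. This contradicts $V_0\subset Z$, and completes the proof of Theorem \ref{thm1}.

\section{limit behavior when the twisted canonical bundle is big}

We prove Theorem \ref{thm3}. Let $\psi\le0$ have analytic singularities, be smooth outside its poles, and be such that $R=\chi+\ddc\psi$ is a \ka\ current. Then $\omega^*+tR$ is a \ka\ current in $\mathcal C_t$ for every $t>0$. So $T^*=\infty$.

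For $a\ge1$, the function
$$\f^a_t=a^{-1}\f_{at}-nt\log a$$
is the maximal solution for the data $(\theta/a,\f_0/a)$. For large $a$ and for $t$ in a fixed interval around $1$, we have $\theta/a+t\chi+\ddc\psi\ge c\,\omega_0$. By Skoda's theorem and H\"older's inequality, $\int e^{2(\psi-\f_0/a)}\mu\le C$. The estimates of Section 2 thus hold uniformly in $a$. For $t$ near $1$ we get $\psi-C\le\f^a\le C$. Locally outside the poles of $\psi$, the metrics are uniformly equivalent to $\hat\omega$, and their derivatives are uniformly bounded away from $D$. As $\psi$ varies, these regions cover $\Amp(K_M+D)$.

By \eqref{eq:mono}, the limit $u=\lim_{t\to\infty}(\f_t/t-n\log t)$ exists almost everywhere. Hence $\f^a_t\to tu+nt\log t$ for $t$ near $1$, in $L^1$ and locally smoothly on $\Amp(K_M+D)\setminus D$. Passing to the limit in \eqref{eq:ma} at $t=1$, we find that $\omega_\infty=\chi+\ddc u$ is a conic metric on the ample locus, with
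$$\omega_\infty^n=e^{u+n}\mu .$$
This is the conical \ka-Einstein equation. Moreover $u\ge\psi-C_\psi$ for every $\psi$ as above.

Let $u'$ be the limit for another initial current. By (F1), $(1-\eta)u'+\eta\psi\le u+C_\eta$ for $0<\eta<1$. Put $\tilde\psi=\psi+c(\gamma-\sup\gamma+\ell)$ as in Section \ref{sec:conv}, where $\ell$ has poles along $D$ and along the poles of $\psi$. Then $(1-\eta)u'+\eta\tilde\psi-u$ attains its maximum at a point where all three functions are smooth. At this point, concavity of $\log\det$ gives $u\ge(1-\eta)u'-C\eta$. So the maximum is at most $C\eta$. Letting $\eta\to0$ gives $u'\le u$, and equality follows by symmetry.

\section{Further remarks}

Apart from Section \ref{sec:holder}, the proofs of Theorems \ref{thm1} and \ref{thm2} use only that $\chi$ is smooth and closed. For $D=0$ they therefore apply to twisted flows, with $\cl_t=\{\theta_t\}$. This includes the case $\chi=0$ studied in \cite{DGL2,Q}. Lelong numbers along all divisors determine multiplier ideals \cite{BFJ,GZh}. So Theorem \ref{thm1}(d) gives the general rule which replaces the decay formula disproved in \cite{Q}.

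For example, take $\omega^*=[S]+(e+1)[F]$ on the Hirzebruch surface $\mathbb F_e$, with negative section $S$ and fiber $F$, and let $\chi=0$. For $t<1$ we have $\cl_t-N_t=t(S+F)$, whose negative part is $t(1-1/e)S$. Theorem \ref{thm2} gives $\nu_S(\omega(t))=1-t/e$. After a rescaling of time, this is the example of \cite{Q}.

Proposition \ref{prop:glue} also has a consequence which does not involve the flow. If a positive current in a big class restricts to a submanifold $V$ with positive mass, then $V$ is not an irreducible component of the non-\ka\ locus. Statements of this type were conjectured in \cite{CT2}, and are known for nef classes \cite{CT1} and for divisors \cite{Vu}.

We have not determined the optimal H\"older exponent, the behavior of the flow at a finite time $T^*$, or the metric behavior of $\omega(t)$ near $M\setminus U_t$. In particular, the completeness question of \cite{DGL2} is not addressed here.

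\end{document}
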